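\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Red}{Red}
\newcommand{\cat}[1]{{\mathscr #1}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\XX}{\mathsf X}
\newcommand{\cS}{\mathcal S}
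\newcommand{\bw}{\mathbf w}
\newcommand{\qbinom}[2]{\genfrac[]{0pt}0{#1}{#2}_{q}}

\begin{document}

\title{Quantum Chevalley groups acting on localized Hall algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a large subgroup of the quantum Chevalley group of a finitary length category acts by conjugation on an Ore localization of the entire Hall algebra. For modules over a finite ring, this subgroup contains the exponentials of all functorially finite torsion classes and wide subcategories, while the exponential of any other torsion class does not act. We also prove a quantum Serre relation between an indecomposable rigid object and an arbitrary object, which removes the orthogonality assumption from the conjugation theorem of Berenstein and Greenstein.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cat A$ be a finitary abelian category, that is, one in which all groups $\Hom$ and $\Ext^1$ are finite, and let $H_{\cat A}$ be its Hall algebra. Berenstein and Greenstein \cite{BG} attach to each extension-closed subcategory $\cat C$ of $\cat A$ the {\em exponential}
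$$
\Exp_{\cat C}=\sum_{[C]\in\Iso\cat C}[C]
$$
in the completion $\widehat H_{\cat A}$. The exponentials generate their {\em quantum Chevalley group} $G_{\cat A}$. A classical Chevalley group is a group of automorphisms, so one asks which elements of $G_{\cat A}$ act by conjugation on $H_{\cat A}$, once suitable denominators are allowed.

The answer in \cite[Theorems 1.8 and 3.11]{BG} concerns an {\em exceptional brick} $E$. This means that $\Ext^1(E,E)=0$ and $\End E$ is a field, say with $q$ elements. Then $\Exp_{\add E}=\exp_q([E])$, where $\exp_q(t)=\sum_{n\ge0}t^n/[n]_q!$ and $[n]_q=(q^n-1)/(q-1)$. Conjugation by this element is shown there to preserve localizations of the Hall algebras of the two subcategories
\begin{equation}\label{eq:perp}
\{M:\Ext^1(E,M)=0\},\qquad \{M:\Ext^1(M,E)=0\}.
\end{equation}
The whole of $H_{\cat A}$ is reached when $E$ is projective or injective, or when it is a preprojective or preinjective module over a hereditary algebra.

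We first remove the restriction \eqref{eq:perp}. Then we replace $\add E$ by a much larger class of subcategories. Finally, we show that for torsion classes of modules over a finite ring the result cannot be improved.

Let $E$ be an indecomposable object with $\Ext^1(E,E)=0$, not necessarily a brick. Let $q$ be the cardinality of the residue field of the finite local ring $\End E$. Every finite $\End E$-module has order a power of $q$, so for each object $M$ we can define integers $\nu(M)$, $r(M)$, $s(M)$ by
$$
q^{\nu(M)}=\frac{|\Hom(E,M)|}{|\Hom(M,E)|},\qquad q^{r(M)}=|\Ext^1(M,E)|,\qquad q^{s(M)}=|\Ext^1(E,M)|.
$$

\begin{theorem}\label{th:Serre}
For every object $M$ of $\cat A$ we have, with $d=r(M)+s(M)+1$,
$$
\sum_{k=0}^{d}(-1)^k q^{\binom k2+k(\nu(M)-s(M))}\qbinom dk\,[E]^k[M][E]^{d-k}=0 .
$$
\end{theorem}

For a brick $E$ and $r(M)s(M)=0$ this is \cite[Proposition 3.9]{BG}. For simple $E$ and $M$ it is the quantum Serre relation, which goes back to Ringel \cite{Rin}. For a simple representation $E$ of a quiver, the existence of some relation of this kind for each $M$ can also be read off from the presentation of the Hall algebra in \cite{SV}.

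Let $\cS_E$ be the multiplicative monoid generated by the elements $1+(q-1)q^j[E]$, $j\in\ZZ$.

\begin{theorem}\label{th:rigid}
Suppose that the class of $E$ in $K_0(\cat A)$ has infinite order. Then $\cS_E$ is an Ore set in $H_{\cat A}$, and $y\mapsto\exp_q([E])\,y\,\exp_q([E])^{-1}$ is an automorphism of $H_{\cat A}[\cS_E^{-1}]$.
\end{theorem}

The assumption on the class of $E$ only says that $\exp_q([E])$ is defined in the graded completion, and it is automatic in a length category. We prove both theorems in Section~\ref{sec:monads}.

For the rest of the introduction all objects of $\cat A$ have finite length. Recall that a {\em torsion pair} $(\cat T,\cat F)$ is a pair of subcategories such that $\Hom(\cat T,\cat F)=0$ and each object $X$ has a (necessarily unique) subobject $tX\in\cat T$ with $X/tX\in\cat F$.

\begin{definition}\label{def:factor}
A {\em factor} of $\cat A$ is a subcategory $\cat C=\cat T\cap\cat F'$, where $(\cat T,\cat F)$ and $(\cat T',\cat F')$ are torsion pairs with $\cat T'\subset\cat T$. It is {\em bounded} if there is $G\in\cat C$ such that every object of $\cat C$ is both a quotient and a subobject of some finite direct sum $G^n$.
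\end{definition}

Factors are the hearts of twin torsion pairs of Tattar \cite{Tat}. Our name refers to the identities
\begin{equation}\label{eq:fact}
\Exp_{\cat A}=\Exp_{\cat F}\Exp_{\cat T},\qquad \Exp_{\cat T}=\Exp_{\cat C}\Exp_{\cat T'},
\end{equation}
which are factorizations of the kind studied in \cite{BG}. Torsion classes and torsion-free classes are factors. So is every subcategory closed under images, cokernels and extensions, by \cite[Proposition 3.1]{ES}. This includes all wide subcategories (those closed under kernels, cokernels and extensions). In particular, $\add E$ is a bounded factor for every exceptional brick $E$.

For a finite ring $\Lambda$, let $\Mod\Lambda$ be the category of finite left $\Lambda$-modules.

\begin{lemma}\label{lem:ff}
A factor of $\Mod\Lambda$ is bounded if and only if it is functorially finite.
\end{lemma}

We now describe the denominators. A {\em character} of $\cat C$ is a function $\chi:\Iso\cat C\to\QQ_{>0}$ such that $\chi(C)=\chi(C')\chi(C'')$ for every short exact sequence $0\to C'\to C\to C''\to0$ with terms in $\cat C$. Let $\XX_{\cat C}$ be the group generated by those functions $|\Hom(-,Y)|$ and $|\Hom(Y,-)|$, $Y\in\cat A$, which are characters of $\cat C$. Put
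$$
\Exp^\chi_{\cat C}=\sum_{[C]\in\Iso\cat C}\chi(C)[C].
$$
Let $\cS^+_{\cat C}$ (respectively, $\cS^-_{\cat C}$) be the monoid generated by those ratios $\Exp_{\cat C}^\chi(\Exp_{\cat C}^\psi)^{-1}$ (respectively, $(\Exp_{\cat C}^\psi)^{-1}\Exp_{\cat C}^\chi$), $\chi,\psi\in\XX_{\cat C}$, which lie in $H_{\cat A}$. For an exceptional brick $E$ the series $\Exp^\chi_{\add E}$ are the $\exp_q(q^j[E])$, $j\in\ZZ$. Since
\begin{equation}\label{eq:qdiff}
\exp_q(qt)=(1+(q-1)t)\exp_q(t),
\end{equation}
we get $\cS^+_{\add E}=\cS^-_{\add E}=\cS_E$. The following is our main result.

\begin{theorem}\label{th:main}
Let $\cat C$ be a bounded factor of a finitary abelian length category $\cat A$. Then $\cS_{\cat C}^+$ and $\cS_{\cat C}^-$ are Ore sets in $H_{\cat A}$, and $y\mapsto\Exp_{\cat C}\,y\,\Exp_{\cat C}^{-1}$ is an isomorphism
$$
H_{\cat A}[(\cS^-_{\cat C})^{-1}]\longrightarrow H_{\cat A}[(\cS^+_{\cat C})^{-1}].
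$$
\end{theorem}

Here $\cat A$ may have any homological dimension, and $\cat C$ may be wild or contain no exceptional brick.

These isomorphisms can be composed. Among the Ore sets of $H_{\cat A}$ consisting of units of $\widehat H_{\cat A}$ there is a largest one (Lemma~\ref{lem:Ore}). Denote by $Q_{\cat A}\subset\widehat H_{\cat A}$ the corresponding localization.

\begin{corollary}\label{cor:group}
The subgroup of $G_{\cat A}$ generated by the exponentials of all bounded factors acts on $Q_{\cat A}$ by conjugation.
\end{corollary}

Lemma~\ref{lem:ff}, Theorem~\ref{th:main} and the corollary are proved in Section~\ref{sec:factors}.

The adjoint action of such series on a {\em torus}, quantum or commutative, is a central topic of Donaldson--Thomas theory; see Kontsevich and Soibelman \cite{KS}, Nagao \cite{Nag} and Bridgeland \cite{Br2}. Recently Fei \cite{Fei} proved that Auslander--Reiten translation acts on the $F$-polynomials of a finite dimensional Jacobian algebra through a birational substitution. The passage from a Hall algebra to a torus uses a hereditary or Calabi--Yau hypothesis, and it remembers only a scalar and the class of an object in $K_0$. We are not aware of an earlier version of Theorem~\ref{th:main} in the Hall algebra itself, even for $\cat C=\cat A=\Mod\Lambda$.

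Our last theorem is a converse. It also characterizes functorial finiteness in terms of the Hall algebra.

\begin{theorem}\label{th:converse}
Let $\Lambda$ be a finite ring and let $\cat T$ be a torsion class in $\cat A=\Mod\Lambda$. Put $z=\sum_I|\Aut(\Lambda/I)|\,[\Lambda/I]$, where $I$ runs over the left ideals of $\Lambda$. The following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $\cat T$ is functorially finite.
\item $\Exp_{\cat T}$ normalizes $Q_{\cat A}$.
\item $a\cdot\Exp_{\cat T}\,z\,\Exp_{\cat T}^{-1}\in H_{\cat A}$ for some non-zero $a\in H_{\cat A}$.
\item $\Exp_{\cat T}\,z\,\Exp_{\cat T}^{-1}\in H_{\cat A}$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:converse}. By (c), no other choice of Ore denominators would make the remaining torsion classes act. We do not know whether (a) and (b) are equivalent for arbitrary factors.

A finite dimensional algebra is $\tau$-tilting finite if and only if all its torsion classes are functorially finite \cite[Theorem 3.8]{DIJ}. Hence Theorem~\ref{th:converse} and \eqref{eq:fact} give the following.

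\begin{corollary}
A finite dimensional algebra $\Lambda$ over a finite field is $\tau$-tilting finite if and only if the exponentials of all factors of $\Mod\Lambda$ normalize $Q_{\Mod\Lambda}$.
\end{corollary}

Explicit formulas are given in Section~\ref{sec:examples}.

\section{Preliminaries}

Categories are essentially small, and subcategories are full and closed under isomorphisms. We write $H=H_{\cat A}$ and $\widehat H=\widehat H_{\cat A}$. The symbol $|\cdot|$ always denotes cardinality, and $\ell$ denotes length.

\subsection{}\label{sec:Hall}
The Hall algebra $H$ has the $\QQ$-basis $\Iso\cat A$. The coefficient of $[X]$ in $[M][N]$ is the number of subobjects $U\subset X$ with $U\cong N$ and $X/U\cong M$. Put $u_X=|\Aut X|\,[X]$. For $\xi\in\Ext^1(M,N)$ let $X_\xi$ be the middle term of $\xi$, and put $u_\xi=u_{X_\xi}$. The following count is due to Riedtmann \cite{Rie}; see also \cite[\S2.2]{BG}.

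\begin{lemma}\label{lem:Rie}
A class $\xi\in\Ext^1(M,N)$ is represented by exactly $|\Aut X_\xi|/|\Hom(M,N)|$ short exact sequences $0\to N\to X_\xi\to M\to0$. Consequently,
$$
u_Mu_N=\frac1{|\Hom(M,N)|}\sum_{\xi\in\Ext^1(M,N)}u_\xi .
$$
\end{lemma}

Suppose that $\cat A$ is a length category. By induction on length, each object has finitely many subobjects, and only finitely many isomorphism classes have a given list of composition factors. Thus $\widehat H$ is the algebra of all functions $\Iso\cat A\to\QQ$ with the product
$$
(fg)(X)=\sum_{U\subset X}f(X/U)\,g(U).
$$
Its subalgebra $H$ consists of the functions with finite support, and $f$ is a unit of $\widehat H$ if and only if $f(0)\ne0$. Passing to $\cat A^{\mathrm{op}}$ reverses the product. It preserves factors, boundedness and $\XX_{\cat C}$, and it interchanges $\cS^+_{\cat C}$ and $\cS^-_{\cat C}$. This is what we mean by duality.

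\subsection{}
Let $H\subset\widehat H$ be any inclusion of rings. In this subsection an {\em Ore set} is a submonoid $\cS\subset H\cap\widehat H^\times$ satisfying the left and right Ore conditions in $H$. Equivalently, the sets of fractions $\cS^{-1}H$ and $H\cS^{-1}$ coincide. This set is then a subring of $\widehat H$, and it is the localization $H[\cS^{-1}]$.

\begin{lemma}\label{lem:Ore}
\begin{enumerate}[{\rm(a)}]
\item A submonoid $\cS\subset H\cap\widehat H^\times$ is an Ore set if $Hs^{-1}\subset\cS^{-1}H$ and $s^{-1}H\subset H\cS^{-1}$ for all $s$ in a generating set of $\cS$.
\item There is a largest Ore set. Let $Q$ be the localization at it.
\item If $g\in\widehat H^\times$ and $gH[\cS_1^{-1}]g^{-1}=H[\cS_2^{-1}]$ for Ore sets $\cS_1,\cS_2$, then $gQg^{-1}=Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows by induction on the length of a product of generators. By (a), the monoid generated by all Ore sets is an Ore set, which gives (b).

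For (c), put $R=gQg^{-1}$ and $\mathcal W=H\cap R^\times$. Then $H[\cS_2^{-1}]\subset R$ and $\cS_2\subset\mathcal W$. Every element of $R$ has the form $a^{-1}b$ with $a,b\in gHg^{-1}\subset H[\cS_2^{-1}]$ and $a\in R^\times$. Choose $s\in\cS_2$ with $sa,sb\in H$. Then $a^{-1}b=(sa)^{-1}(sb)$ and $sa\in\mathcal W$. Hence $R=\mathcal W^{-1}H$, and symmetrically $R=H\mathcal W^{-1}$. So $\mathcal W$ is an Ore set and $gQg^{-1}\subset Q$. The same argument applies to $g^{-1}$.
\end{proof}

\subsection{}\label{sec:AR}
Let $\Lambda$ be a finite ring. It is an Artin algebra with the duality $D=\Hom_\ZZ(-,\CC^\times)$. A {\em right $\cat C$-approximation} of a module $Y$ is a morphism $N\to Y$ with $N\in\cat C$ through which every morphism from an object of $\cat C$ to $Y$ factors. Left approximations are dual, and $\cat C$ is {\em functorially finite} if every module has approximations of both kinds. We use three standard results.

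\begin{enumerate}[(F1)]
\item (Auslander--Reiten formulas, \cite[\S IV.4]{ARS}.) For $M\in\Mod\Lambda$ there is an epimorphism of functors $\Hom(-,\tau M)\to D\Ext^1(M,-)$. If $P_1\to P_0\to M$ is a minimal projective presentation and $I_k=D\Hom(P_k,\Lambda)$, then $I_0,I_1$ are injective and
$$
\frac{|\Hom(M,X)|}{|\Hom(X,\tau M)|}=\frac{|\Hom(X,I_0)|}{|\Hom(X,I_1)|},\qquad X\in\Mod\Lambda .
$$
\item (Wakamatsu's lemma, \cite[Lemma 1.3]{AR}.) Let $\cat C\subset\Mod\Lambda$ be closed under extensions and direct summands. If $Y$ has a right $\cat C$-approximation, then it has a minimal one $p$, and $\Ext^1(C,\ker p)=0$ for all $C\in\cat C$.
\item (Gabriel, \cite[\S8]{Gab}.) A finitary abelian length category with finitely many simple objects and bounded Loewy length has a projective generator. Hence it is equivalent to $\Mod\Lambda$ for a finite ring $\Lambda$.
\end{enumerate}

\section{Monads and proof of Theorems~\ref{th:Serre} and~\ref{th:rigid}}\label{sec:monads}

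In this section $\cat A$ is any finitary abelian category, and $E$, $M$ are as in Theorem~\ref{th:Serre}. Let $\rho=|\End E|$, and let $\mathfrak m$ be the radical of $\End E$. Both $\cat A$ and the category of three-term complexes over $\cat A$ are abelian with finite $\Hom$ groups, so they are Krull--Schmidt.

\subsection{}
A {\em monad of type $(a,b)$} is a complex
\begin{equation}\label{eq:monad}
Y=(E^b\xrightarrow{\ i\ }X\xrightarrow{\ p\ }E^a)
\end{equation}
with $i$ a monomorphism, $p$ an epimorphism and $\ker p/\operatorname{im}i\cong M$. Consider the indecomposable acyclic complexes
$$
T=(0\to E\xrightarrow{1}E),\qquad T'=(E\xrightarrow{1}E\to0).
$$
Call a monad {\em minimal} if it has no direct summand isomorphic to $T$ or $T'$. Every monad is isomorphic to $Y\oplus T^m\oplus T'^n$ for unique $m,n\ge0$ and a minimal monad $Y$, unique up to isomorphism.

\begin{lemma}\label{lem:range}
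If the monad \eqref{eq:monad} is minimal, then
$$
\nu(M)-s(M)\le\nu(X)-b,\qquad \nu(X)+a\le\nu(M)+r(M).
$$
\end{lemma}
\begin{proof}
Let $W=\ker p$ and apply $\Hom(E,-)$ to $0\to E^b\to W\to M\to0$. Since $\Ext^1(E,E)=0$, we have $|\Hom(E,W)|=\rho^b|\Hom(E,M)|$, and $\Ext^1(E,W)$ embeds in $\Ext^1(E,M)$.

Let $q^{s'}$ be the order of the cokernel of $p_*:\Hom(E,X)\to\Hom(E,E^a)$. This cokernel embeds in $\Ext^1(E,W)$, so $s'\le s(M)$. Suppose that $pf$ has an invertible component for some $f:E\to X$. Then $gpf=1$ for some $g:E^a\to E$, and the chain maps $(0,f,pf)$ and $(0,gp,g)$ split $T$ off $Y$. This is excluded, so the image of $p_*$ lies in $\mathfrak m^{\oplus a}$. Thus
$$
|\Hom(E,X)|=\rho^{a+b}q^{-s'}|\Hom(E,M)|,\qquad a\le s'\le s(M).
$$
Dually, $|\Hom(X,E)|=\rho^{a+b}q^{-r'}|\Hom(M,E)|$ with $b\le r'\le r(M)$. Hence $\nu(X)=\nu(M)+r'-s'$, and both inequalities follow.
\end{proof}

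\begin{proof}[Proof of Theorem~\ref{th:Serre}]
The coefficient of $[X]$ in $[E^k][M][E^l]$ counts the flags $U\subset W\subset X$ with $U\cong E^l$, $W/U\cong M$ and $X/W\cong E^k$. The orbits of $\Aut X$ on these flags are the isomorphism classes of monads of type $(k,l)$ with middle term $X$, and the stabilizers are their automorphism groups. Therefore
\begin{equation}\label{eq:triple}
[E^k][M][E^l]=\sum_{[Y]}\frac{u_{X\oplus E^{m+n}}}{|\Aut(Y\oplus T^m\oplus T'^n)|},\qquad m=k-a,\quad n=l-b.
\end{equation}
The sum is finite and runs over the minimal monads \eqref{eq:monad} with $a\le k$ and $b\le l$.

We have
\begin{align*}
\Hom(T,Y)&\cong\Hom(E,X),&\Hom(Y,T)&\cong\Hom(E^a,E),&\Hom(T,T')&\cong\End E,\\
\Hom(Y,T')&\cong\Hom(X,E),&\Hom(T',Y)&\cong\Hom(E,E^b),&\Hom(T',T)&=0.
\end{align*}
Put $\varphi_m=\prod_{i=1}^m(1-q^{-i})$. Each of $E^m$, $T^m$, $T'^m$ has $\rho^{m^2}\varphi_m$ automorphisms. No two of $Y$, $T^m$, $T'^n$ have a common indecomposable summand, so an endomorphism of their direct sum is invertible exactly when its three diagonal blocks are. This gives
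$$
|\Aut(Y\oplus T^m\oplus T'^n)|=|\Aut Y|\,\varphi_m\varphi_n\,\rho^{m^2+n^2+mn+ma+nb}\,|\Hom(X,E)|^{m+n}q^{m\nu(X)}.
$$
By Lemma~\ref{lem:Rie}, $u_E^k=\rho^{-\binom k2}u_{E^k}=\rho^{\binom{k+1}2}\varphi_k[E^k]$. Moreover,
$$
\tbinom{k+1}2+\tbinom{l+1}2-(m^2+n^2+mn+ma+nb)=\tbinom{a+1}2+\tbinom{b+1}2-\tbinom{m+n}2 .
$$
Now let $l=d-k$, so that $m+n=d-a-b$ does not depend on $k$. Then \eqref{eq:triple} becomes
$$
u_E^k\,[M]\,u_E^{d-k}=\sum_{[Y]}q^{-k\nu(X)}\prod_{i=0}^{a-1}(1-q^{i-k})\prod_{i=0}^{b-1}(1-q^{i-d+k})\cdot v_Y,\qquad 0\le k\le d,
$$
where $v_Y\in H$ does not depend on $k$. The two products are $\varphi_k/\varphi_m$ and $\varphi_l/\varphi_n$. The first vanishes for $0\le k<a$ and the second for $0\le d-k<b$. So for every $k$ we may sum over all minimal monads with $a+b\le d$.

The coefficient of $v_Y$ is a Laurent polynomial in $q^{-k}$ with exponents between $\nu(X)-b$ and $\nu(X)+a$. Let $\Delta$ be the set of the $d$ integers $j$ with $\nu(M)-s(M)\le j\le\nu(M)+r(M)$. By Lemma~\ref{lem:range} there are $y_j\in H$ such that
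$$
[E]^k[M][E]^{d-k}=\sum_{j\in\Delta}q^{-jk}y_j,\qquad 0\le k\le d.
$$
Let $L$ and $R$ be the operators of left and right multiplication by $[E]$. For every homogeneous polynomial $P$ of degree $d$ we obtain $P(L,R)[M]=\sum_{j\in\Delta}P(q^{-j},1)y_j$. In particular,
\begin{equation}\label{eq:LR}
\prod_{j\in\Delta}(R-q^jL)\,[M]=0 .
\end{equation}
The $q$-binomial theorem turns this into the stated relation.
\end{proof}

\subsection{}
The passage from \eqref{eq:LR} to Theorem~\ref{th:rigid} is a variant of \cite[Proposition 3.6]{BG}. What matters is that the factors in \eqref{eq:LR} are distinct.

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Let $\epsilon\in K_0(\cat A)$ be the class of $E$. We work in the ring of formal sums of homogeneous elements of $H$ whose degrees lie in finitely many rays $\gamma+\ZZ_{\ge0}\epsilon$. The elements of $\cS_E$ and $\exp_q([E])$ are units of this ring. Since $\cS_E$ is commutative, $\cS_E^{-1}H$ is closed under addition.

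Let $\mathcal O\subset\QQ[[t]]$ be the localization of $\QQ[t]$ at all $1+(q-1)q^jt$. We make the following claim.

{\em Let $\Delta\subset\ZZ$ be finite, let $y\in H$ be annihilated by $\prod_{j\in\Delta}(R-q^jL)$, and let $F\in\QQ[[t,t']]$ satisfy $F(t,q^jt)\in\mathcal O$ for all $j\in\Delta$. Then $F(L,R)y\in\cS_E^{-1}H$.}

If $\Delta$ is empty, then $y=0$. Otherwise pick $j\in\Delta$ and write $F(t,t')=F(t,q^jt)+(t'-q^jt)F_1(t,t')$. For $i\in\Delta\setminus\{j\}$ we have
$$
F_1(t,q^it)=\frac{F(t,q^it)-F(t,q^jt)}{(q^i-q^j)t}\in\mathcal O .
$$
Since $F(L,R)y=F([E],q^j[E])\,y+F_1(L,R)(R-q^jL)y$, the claim follows by induction on $|\Delta|$. The ring $\mathcal O$ is stable under $t\mapsto q^{\pm1}t$, so by symmetry $F(L,R)y\in H\cS_E^{-1}$ as well.

By \eqref{eq:LR}, every $y\in H$ satisfies the hypothesis for some $\Delta$. Taking $F=1/P(t')$ and $F=1/P(t)$, where $P(t)=1+(q-1)q^it$, we see from Lemma~\ref{lem:Ore}(a) that $\cS_E$ is an Ore set. By \eqref{eq:qdiff} we may also take $F=(\exp_q(t)/\exp_q(t'))^{\pm1}$. Hence conjugation by $\exp_q([E])^{\pm1}$ maps $H$ into $H[\cS_E^{-1}]$. It fixes $\cS_E$ pointwise, and the theorem follows.
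\end{proof}

\section{Bounded factors and proof of Theorem~\ref{th:main}}\label{sec:factors}

Let $\cat A$ be a finitary abelian length category and let $\cat C=\cat T\cap\cat F'$ be a factor, as in Definition~\ref{def:factor}. Note that $\cat F\subset\cat F'$, and that $\cat C$ is closed under extensions and direct summands. We write $\XX=\XX_{\cat C}$ and $e_\chi=\Exp^\chi_{\cat C}$. For $Y\in\cat A$ we consider the functions $h_Y=|\Hom(-,Y)|$ and $h^Y=|\Hom(Y,-)|$ on $\Iso\cat C$.

\subsection{}
Let $N\in\cat F'$. A morphism $J\to N$ is {\em reduced} if $J\in\cat C$ and its kernel lies in $\cat F$. Let $\Red(J,N)$ be the set of such morphisms, and for a character $\psi$ put
$$
\Phi_N^\psi=\sum_{[J]\in\Iso\cat C}\psi(J)\,|\Red(J,N)|\,[J]\in\widehat H .
$$
Parts (a) and (b) of the next lemma adapt to factors the familiar identities for framed objects and stable pairs (\cite{ER,Br1,Nag}).

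\begin{lemma}\label{lem:red}
Let $N\in\cat F'$.
\begin{enumerate}[{\rm(a)}]
\item For each $C\in\cat C$ and $f:C\to N$ there is a unique subobject $K\subset\ker f$ such that $K\in\cat C$ and the induced morphism $C/K\to N$ is reduced.
\item $\sum_{[C]\in\Iso\cat C}\psi(C)h_N(C)[C]=\Phi_N^\psi\,e_\psi$ for every character $\psi$.
\item If $\Red(J,N)\ne\emptyset$, then $|\Hom(G,J)|\le|\Hom(G,N)|$ for all $G\in\cat T$. If $\cat C$ is bounded, there are only finitely many such $[J]$, and so $\Phi^\psi_N\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We need $K\in\cat T$ and $(\ker f)/K\in\cat F$, which forces $K=t(\ker f)$. This $K$ lies in $\cat F'$ as a subobject of $C$, so $K\in\cat C$. The quotient $C/K$ lies in $\cat T$. It also lies in $\cat F'$, being an extension of $\operatorname{im}f\subset N$ by $(\ker f)/K\in\cat F\subset\cat F'$.

(b) Both sides are supported on $\cat C$, and their values at $C\in\cat C$ agree by (a).

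(c) Since $\Hom(\cat T,\cat F)=0$, a reduced morphism induces an injection $\Hom(G,J)\to\Hom(G,N)$. Let $G$ be as in Definition~\ref{def:factor}. Then $J$ is the sum of the images of all morphisms $G\to J$. So $J$ is a quotient of the fixed object $G^n$, where $n=|\Hom(G,N)|$.
\end{proof}

For the rest of this section $\cat C$ is bounded and $G$ is as in Definition~\ref{def:factor}. Let $\XX^+\subset\XX$ be the monoid of all characters of the form $h_N$ with $N\in\cat F'$. Lemma~\ref{lem:red} gives
\begin{equation}\label{eq:denominators}
e_{\omega\psi}\,e_\psi^{-1}\in\cS^+_{\cat C}\subset H,\qquad \omega\in\XX^+,\ \psi\in\XX .
\end{equation}

\subsection{}
Call a subcategory $\cat B$ with $\cat C\subset\cat B\subset\cat A$ a {\em truncation} if it is closed under subquotients and finite direct sums and is equivalent to $\Mod\Lambda$ for a finite ring $\Lambda$.

Given $M\in\cat A$, let $\cat B_M$ consist of the objects of Loewy length at most $\ell(G\oplus M)$ whose composition factors occur in $G\oplus M$. By (F3) it is a truncation. It contains all extensions between $M$ and an object $C\in\cat C$, in either order. Hence $\Ext^1(C,M)$ and $\Ext^1(M,C)$ are the same in $\cat B_M$ and in $\cat A$. Note also that $h_I$ is a character whenever $I$ is injective in some truncation.

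\begin{lemma}\label{lem:approx}
Every object $Y$ of a truncation $\cat B$ has a right $\cat C$-approximation $N\to Y$ such that $h_N/h_Y\in\XX^+$.
\end{lemma}
\begin{proof}
Embed $Y$ in an injective object $I$ of $\cat B$. Let $G^n\to I$ have all morphisms $G\to I$ as its components, and let $Y'\subset G^n$ be the preimage of $Y$. Then $Y'\in\cat F'$.

Let $f:C\to Y$ with $C\in\cat C$. The composite $C\to I$ extends along an embedding $C\subset G^m$, so it factors through $G^n\to I$. Thus $f$ factors through $Y'\to Y$, and then, by Lemma~\ref{lem:red}(a), through a reduced morphism $J\to Y'$. Up to isomorphism there are finitely many of these, and their sum gives a right $\cat C$-approximation of $Y$.

Let $p:N\to Y$ be a minimal one. The sequence
$$
0\to\Hom(C,\ker p)\to\Hom(C,N)\to\Hom(C,Y)\to0
$$
is exact for $C\in\cat C$, so $h_N/h_Y=h_{\ker p}$. This is a character by (F2) applied in $\cat B$, and $\ker p\in\cat F'$.
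\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ff}]
A bounded factor of $\Mod\Lambda$ is functorially finite by Lemma~\ref{lem:approx} and its dual. Conversely, given a left approximation $\Lambda\to G_1$ and a right approximation $G_2\to D\Lambda$, we can take $G=G_1\oplus G_2$. Indeed, an epimorphism $\Lambda^n\to C$ factors through $G_1^n$, and a monomorphism $C\to(D\Lambda)^n$ factors through $G_2^n$.
\end{proof}

\begin{lemma}\label{lem:cone}
Every element of $\XX$ is a ratio of two elements of $\XX^+$. Consequently, any finitely many sets of the form $\gamma\XX^+$, $\gamma\in\XX$, have a common element.
\end{lemma}
\begin{proof}
The ratios form a group, so it suffices to treat the generators of $\XX$. Suppose that $h_Y$ is a character, and apply Lemma~\ref{lem:approx} in $\cat B_Y$. Then $h_N$ is a character too, and $h_Y$ is the ratio of the elements $h_N$ and $h_N/h_Y$ of $\XX^+$.

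Suppose that $h^Y$ is a character. By (F1) in $\cat B_Y$ we have $h^Y=h_{\tau Y}h_{I_0}/h_{I_1}$. Hence $h_{\tau Y}$ is a character, and the first case applies to all three functions on the right.

Finally, if $\gamma_i=\omega_i/\omega_i'$ with $\omega_i,\omega_i'\in\XX^+$, then $\prod_i\omega_i$ lies in every $\gamma_i\XX^+$.
\end{proof}

\begin{lemma}\label{lem:data}
Let $M\in\cat A$.
\begin{enumerate}[{\rm(a)}]
\item There are $N\in\cat C$ and $\varepsilon\in\Ext^1(N,M)$ such that the homomorphism $\Hom(C,N)\to\Ext^1(C,M)$, $f\mapsto f^*\varepsilon$, is surjective for all $C\in\cat C$, and
$$\alpha:=h_Nh_M/|\Ext^1(-,M)|\in\XX.$$
\item There are $N'\in\cat C$ and a homomorphism $\lambda:\Ext^1(M,N')\to\CC^\times$ such that the homomorphism $\Hom(C,N')\to D\Ext^1(M,C)$, $g\mapsto\lambda\circ g_*$, is surjective for all $C\in\cat C$, and
$$\beta:=h^M/h_{N'}\in\XX.$$
\end{enumerate}
\end{lemma}
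\begin{proof}
We work in $\cat B_M$.

(a) Embed $M$ in an injective object $I$, and let $N\to I/M$ be as in Lemma~\ref{lem:approx}. Let $\varepsilon$ be the pullback of $0\to M\to I\to I/M\to0$ to $N$. The exact sequence
$$
0\to\Hom(C,M)\to\Hom(C,I)\to\Hom(C,I/M)\to\Ext^1(C,M)\to0
$$
gives the surjectivity and shows that $\alpha=h_I\cdot h_N/h_{I/M}\in\XX$.

(b) Let $N'\to\tau M$ be as in Lemma~\ref{lem:approx}. By (F1), the composite
$$\Hom(-,N')\to\Hom(-,\tau M)\to D\Ext^1(M,-)$$
is surjective on $\cat C$. By Yoneda's lemma it has the stated form, with $\lambda$ the image of $1_{N'}$. Again by (F1), $\beta=(h_{\tau M}/h_{N'})\cdot h_{I_0}/h_{I_1}\in\XX$.
\end{proof}

\subsection{}
The next proposition is the heart of the proof. It moves an exponential past an arbitrary object by applying Lemma~\ref{lem:red}(a) twice, with a finite Fourier transform in between.

\begin{proposition}\label{prop:key}
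Let $M$, $\alpha$, $\beta$ be as in Lemma~\ref{lem:data}. Then $e_{\alpha\psi}\,u_M\,e_{\beta\psi}^{-1}\in H$ for all $\psi\in\XX$.
\end{proposition}
\begin{proof}
We have to show that a certain function has finite support, so we may allow complex values. We abbreviate $\sum_{[C]\in\Iso\cat C}|\Aut C|^{-1}$ to $\int_C$; thus $e_\chi=\int_C\chi(C)u_C$. In all sums below, each isomorphism class receives finitely many contributions.

{\em Step 1.} The fibres of $f\mapsto f^*\varepsilon$ have $\alpha(C)/|\Hom(C,M)|$ elements. By Lemma~\ref{lem:Rie},
$$
e_{\alpha\psi}\,u_M=\int_C\frac{\alpha(C)\psi(C)}{|\Hom(C,M)|}\sum_{\xi\in\Ext^1(C,M)}u_\xi=\int_C\psi(C)\sum_{f:C\to N}u_{f^*\varepsilon}.
$$
Consider triples $(\iota,\pi,j)$, where $0\to K\xrightarrow{\iota}C\xrightarrow{\pi}J\to0$ is exact with terms in $\cat C$ and $j\in\Red(J,N)$. By Lemma~\ref{lem:red}(a), a given $f$ equals $j\pi$ for exactly one pair of classes $([J],[K])$, and then for exactly $|\Aut J|\,|\Aut K|$ triples. Hence
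$$
e_{\alpha\psi}\,u_M=\int_J\int_K\int_C\ \sum_{(\iota,\pi,j)}\psi(J)\psi(K)\,u_{\pi^*j^*\varepsilon}.
$$
For each $j$ choose a sequence $0\to M\xrightarrow{i}Z\xrightarrow{p}J\to0$ representing $j^*\varepsilon$. Let $\zeta\in\Ext^1(J,K)$ be the class of $(\iota,\pi)$. The fibre product $Z\times_JC$ is the middle term of both $\pi^*j^*\varepsilon$ and $p^*\zeta$. Since $\cat C$ is closed under extensions, Lemma~\ref{lem:Rie} allows us to replace the sum over $C$ and $(\iota,\pi)$ by a sum over $\zeta$:
$$
e_{\alpha\psi}\,u_M=\int_J\psi(J)\sum_{j\in\Red(J,N)}\Sigma_j,\qquad
\Sigma_j=\int_K\frac{\psi(K)}{|\Hom(J,K)|}\sum_{\zeta\in\Ext^1(J,K)}u_{p^*\zeta}.
$$
By Lemma~\ref{lem:red}(c), finitely many $j$ occur. So it suffices to show that each $\Sigma_j\,e_{\beta\psi}^{-1}$ has finite support.

{\em Step 2.} Fix $j$. The exact sequence
$$
0\to\Hom(J,K)\to\Hom(Z,K)\to\Hom(M,K)\to\Ext^1(J,K)\xrightarrow{p^*}\Ext^1(Z,K)\xrightarrow{i^*}\Ext^1(M,K)
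$$
shows that $p^*$ has image $\ker i^*$ and a kernel of order $|\Hom(J,K)|\,|\Hom(M,K)|/|\Hom(Z,K)|$. Thus
$$
\Sigma_j=\int_K\psi(K)\frac{|\Hom(M,K)|}{|\Hom(Z,K)|}\sum_{\eta\in\Ext^1(Z,K),\ i^*\eta=0}u_\eta .
$$
By Lemma~\ref{lem:data}(b) and the orthogonality relations for the finite abelian group $\Ext^1(M,K)$, the average of $\lambda(g_*i^*\eta)$ over $g\in\Hom(K,N')$ is $1$ if $i^*\eta=0$ and is $0$ otherwise. Therefore
\begin{equation}\label{eq:Fourier}
\Sigma_j=\int_K\frac{(\beta\psi)(K)}{|\Hom(Z,K)|}\sum_{\eta\in\Ext^1(Z,K)}\ \sum_{g:K\to N'}\lambda(i^*g_*\eta)\,u_\eta .
\end{equation}

{\em Step 3.} For $X\in\cat A$ let $\Pi(X)$ be the set of pairs $(\sigma,g)$, where $\sigma:X\to Z$ is an epimorphism with $\ker\sigma\in\cat C$ and $g\in\Hom(\ker\sigma,N')$. Let $\eta_\sigma\in\Ext^1(Z,\ker\sigma)$ be the class defined by $\sigma$, and put
$$
c(\sigma,g)=(\beta\psi)(\ker\sigma)\,\lambda(i^*g_*\eta_\sigma).
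$$
An epimorphism with kernel isomorphic to $K$ belongs to exactly $|\Aut K|$ exact sequences $0\to K\to X\to Z\to0$. So \eqref{eq:Fourier} and Lemma~\ref{lem:Rie} give
$$
\Sigma_j(X)=\sum_{(\sigma,g)\in\Pi(X)}c(\sigma,g).
$$
Let $\phi(X)$ be the part of this sum in which $g$ is reduced. The function $\phi$ is supported on extensions of $Z$ by objects that admit a reduced morphism to $N'$. By Lemma~\ref{lem:red}(c), its support is finite.

Now apply Lemma~\ref{lem:red}(a) to $g$. It gives a subobject $U\in\cat C$ of $\ker\sigma$ and an induced pair $(\bar\sigma,\bar g)\in\Pi(X/U)$ with $\bar g$ reduced. Conversely, let $U\subset X$ lie in $\cat C$ and let $(\bar\sigma,\bar g)\in\Pi(X/U)$ have $\bar g$ reduced. Composing with the projections gives an element of $\Pi(X)$, because $\cat C$ is closed under extensions. By the uniqueness in Lemma~\ref{lem:red}(a), these constructions are mutually inverse.

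The class $\eta_{\bar\sigma}$ is the pushout of $\eta_\sigma$ along $\ker\sigma\to(\ker\sigma)/U$. Hence $g_*\eta_\sigma=\bar g_*\eta_{\bar\sigma}$ and $c(\sigma,g)=c(\bar\sigma,\bar g)\,(\beta\psi)(U)$. We conclude that
$$
\Sigma_j(X)=\sum_{U\subset X,\ U\in\cat C}\phi(X/U)\,(\beta\psi)(U),
$$
that is, $\Sigma_j=\phi\,e_{\beta\psi}$.
\end{proof}

\subsection{}
It remains to pass from Proposition~\ref{prop:key} to localizations.

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:group}]
Write $\cS^\pm=\cS^\pm_{\cat C}$. We claim that for each $y\in H$ there is $\gamma\in\XX$ such that
\begin{equation}\label{eq:left}
e_\chi\,y\,e_\psi^{-1}\in H\qquad\text{whenever }\chi,\psi\in\XX\text{ and }\chi/\psi\in\gamma\XX^+.
\end{equation}
For $y=u_M$ we can take $\gamma=\alpha/\beta$, by Proposition~\ref{prop:key} and \eqref{eq:denominators}. Lemma~\ref{lem:cone} extends this to linear combinations. By duality, for each $y\in H$ there is also $\delta\in\XX$ such that
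\begin{equation}\label{eq:right}
e_\psi^{-1}\,y\,e_{\delta\psi}\in H\qquad\text{for all }\psi\in\XX.
\end{equation}

Let $V$ be the set of all elements $e_\chi ye_\psi^{-1}$ with $y\in H$ and $\chi,\psi\in\XX$. Given such an element, use Lemma~\ref{lem:cone} to choose $\omega\in\XX^+$ with $\omega\chi/\psi\in\gamma\XX^+$. We have
$$
e_\chi ye_\psi^{-1}=(e_{\omega\chi}e_\chi^{-1})^{-1}\,(e_{\omega\chi}\,y\,e_\psi^{-1})=(e_\chi\,y\,e_{\psi/\omega}^{-1})\,(e_\psi e_{\psi/\omega}^{-1})^{-1}.
$$
So \eqref{eq:denominators} and \eqref{eq:left} give
\begin{equation}\label{eq:V}
V\subset(\cS^+)^{-1}H\cap H(\cS^+)^{-1}.
\end{equation}
Let $s=e_\chi e_\psi^{-1}$ be a generator of $\cS^+$ and let $y\in H$. By \eqref{eq:right}, both
$$
ys^{-1}=e_{\psi/\delta}\,(e_{\psi/\delta}^{-1}\,y\,e_\psi)\,e_\chi^{-1}\qquad\text{and}\qquad s^{-1}y=e_\psi\,(e_\chi^{-1}\,y\,e_{\delta\chi})\,e_{\delta\chi}^{-1}
$$
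lie in $V$. By \eqref{eq:V} and Lemma~\ref{lem:Ore}(a), $\cS^+$ is an Ore set, and $V\subset H[(\cS^+)^{-1}]$. By duality $\cS^-$ is an Ore set too.

Conjugation by $e_1=\Exp_{\cat C}$ maps $H$ into $V$. It maps the inverse of a generator $e_\psi^{-1}e_\chi$ of $\cS^-$ to $(e_1e_\chi^{-1})(e_\psi e_1^{-1})$, a product of two elements of $V$. Hence it maps $H[(\cS^-)^{-1}]$ into $H[(\cS^+)^{-1}]$. By duality, conjugation by $e_1^{-1}$ maps the second algebra into the first. This proves the theorem, and the corollary follows from Lemma~\ref{lem:Ore}(c).
\end{proof}

\section{Torsion classes and proof of Theorem~\ref{th:converse}}\label{sec:converse}

Let $\cat A=\Mod\Lambda$ for a finite ring $\Lambda$, and let $(\cat T,\cat F)$ be a torsion pair. We regard $\cat T$ as a factor with $\cat F'=\cat A$, and we do not assume that it is bounded. Up to isomorphism there are finitely many modules of each length.

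\subsection{}
A {\em weight} is a function on $\Iso\cat A$ of the form $\log|\Hom(G,-)|$ or $\log|\Hom(-,G)|$. It is {\em adapted} if $G\in\cat T$ in the first case and $G\in\cat F$ in the second. A finite sequence $\bw$ of weights takes values in some $\mathbb R^m$, which we order lexicographically. Left exactness of $\Hom$ gives
\begin{equation}\label{eq:subadd}
\bw(X)\le\bw(X/U)+\bw(U),\qquad \bw(Y\oplus X)=\bw(Y)+\bw(X).
\end{equation}
The next lemma is proved by Lov\'asz's counting argument \cite{Lov}.

\begin{lemma}\label{lem:separate}
Two non-isomorphic modules are distinguished by a weight. Two modules of different lengths are distinguished by an adapted weight.
\end{lemma}
\begin{proof}
Suppose that $|\Hom(G,Y)|=|\Hom(G,Y')|$ for all $G\in\cat T$. The number $|\Hom(G,Y)|$ is the sum, over $U\subset G$, of the numbers of monomorphisms $G/U\to Y$. By induction on length, each $G\in\cat T$ has equally many monomorphisms to $Y$ and to $Y'$. So $tY$ and $tY'$ embed in each other, whence $tY\cong tY'$. For $\cat T=\cat A$ this is the first assertion. Dually, the adapted weights of the second kind determine $Y/tY$, and the second assertion follows.
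\end{proof}

The following lemma shows that certain series can be fractions only if they are finite. As in proofs of the PBW property of Hall algebras (cf.\ \cite{BG2}), the leading term of a product comes from a split extension.

\begin{lemma}\label{lem:rational}
Let $f\in\widehat H$ be such that every adapted weight is bounded on $\supp f$. If $af\in H$ for some non-zero $a\in H$, then $f\in H$.
\end{lemma}
\begin{proof}
Choose a finite sequence $\bw$ of adapted weights which distinguishes any two modules of different lengths in $\supp a$. Let $\mu$ be the largest value of $\bw$ on $\supp a$, and let $\mathsf A\subset\supp a$ be the set where it is attained. All modules in $\mathsf A$ have the same length.

Suppose that $\supp f$ is infinite. Since $\bw$ takes finitely many values on it, there is a largest value $\kappa$ that is taken infinitely often. Choose $d_1$ such that $\bw(X)\le\kappa$ for all $X\in\supp f$ with $\ell(X)\ge d_1$. Let $d_2$ be the largest length in $\supp a$. For infinitely many $d\ge d_1+d_2$ the finite set
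$$
\mathsf F_d=\{X\in\supp f:\ \bw(X)=\kappa,\ \ell(X)=d\}
$$
is non-empty. Fix such a $d$, and choose a finite sequence $\bw'$ of weights which is injective on $\mathsf A$ and on $\mathsf F_d$. Let $Y\in\mathsf A$ and $X\in\mathsf F_d$ maximize $\bw'$.

Let $U\subset Y\oplus X$ contribute a non-zero term to $(af)(Y\oplus X)$, and put $W=(Y\oplus X)/U$. Then $W\in\supp a$, $U\in\supp f$ and $\ell(U)\ge d-d_2\ge d_1$. So $\bw(W)\le\mu$ and $\bw(U)\le\kappa$. By \eqref{eq:subadd} we have $\bw(W)+\bw(U)\ge\mu+\kappa$, so both inequalities are equalities. Thus $W\in\mathsf A$, hence $\ell(W)=\ell(Y)$, and therefore $U\in\mathsf F_d$. The same argument with $\bw'$ now gives $W\cong Y$ and $U\cong X$.

It follows that $(af)(Y\oplus X)$ is a positive integer multiple of $a(Y)f(X)\ne0$. Since $d$ can be arbitrarily large, $af\notin H$.
\end{proof}

\subsection{}
Next we show that a single series $\Phi^1_N$ detects boundedness of $\cat T$.

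\begin{lemma}\label{lem:tilt}
If only finitely many $[J]\in\Iso\cat T$ admit a reduced morphism to $D\Lambda$, then $\cat T$ is bounded.
\end{lemma}
\begin{proof}
Let $\cat H\subset D^b(\cat A)$ consist of the complexes with cohomology in $\cat F$ in degree $-1$, cohomology in $\cat T$ in degree $0$, and no other cohomology. By \cite[\S I.2]{HRS}, $\cat H$ is the heart of a $t$-structure and $(\cat F[1],\cat T)$ is a torsion pair in it. So $\cat H$ is abelian, has finite $\Hom$ groups, and $\cat T$ is closed under subobjects in $\cat H$.

The cone of a morphism $g$ in $\cat T$ has cohomology $\ker g$ in degree $-1$ and $\operatorname{coker}g\in\cat T$ in degree $0$. Hence $g$ is a monomorphism in $\cat H$ if and only if $\ker g\in\cat F$. If $g$ is an epimorphism in $\cat H$, then it is surjective.

Put $N=t(D\Lambda)$. By the above and the hypothesis, $N$ has finitely many subobjects in $\cat H$. So it has a composition series in $\cat H$, with factors $S_1,\dots,S_m$. Every $C\in\cat T$ is a submodule of some $N^n$, and therefore has finite length in $\cat H$. By induction on this length, $C$ is the sum in $\cat H$ of finitely many subobjects $P$, each having a unique maximal subobject.

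Such a $P$ lies in $\cat T$ and has a unique simple quotient in $\cat H$, so $|\Hom(P,S_k)|\le|\End S_k|$ for all $k$. Thus the cardinality of the module $P$ satisfies
$$
|P|=|\Hom(P,D\Lambda)|=|\Hom(P,N)|\le\prod_{k=1}^m|\End S_k|.
$$
Up to isomorphism, finitely many modules in $\cat T$ obey this bound. Let $G$ be the direct sum of all of them and $N$. Then every $C\in\cat T$ is both a quotient and a submodule of some $G^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:converse}]
Lemma~\ref{lem:ff} and Corollary~\ref{cor:group} give (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) holds because $Q_{\cat A}$ is an Ore localization of $H$.

Consider the character $\chi(X)=|X|=|\Hom(\Lambda,X)|=|\Hom(X,D\Lambda)|$. The value $z(X)$ is the number of epimorphisms $\Lambda\to X$. Sorting the morphisms $\Lambda\to X$ by their images, we get
$$
\Exp_{\cat F}\Exp_{\cat T}\,z=\Exp_{\cat A}\,z=\Exp_{\cat A}^\chi=\Exp^\chi_{\cat F}\Exp^\chi_{\cat T}.
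$$
By Lemma~\ref{lem:red}(b), $\Exp^\chi_{\cat T}=f_{\cat T}\Exp_{\cat T}$, where $f_{\cat T}=\Phi^1_{D\Lambda}$. Dually, $\Exp^\chi_{\cat F}=\Exp_{\cat F}f_{\cat F}$, where $f_{\cat F}$ is supported on $\cat F$ and $f_{\cat F}(J)$ counts the morphisms $\Lambda\to J$ with cokernel in $\cat T$. Therefore
$$
f:=\Exp_{\cat T}\,z\,\Exp_{\cat T}^{-1}=f_{\cat F}f_{\cat T},\qquad f(X)=f_{\cat F}(X/tX)\,f_{\cat T}(tX).
$$

Let $X\in\supp f$. By Lemma~\ref{lem:red}(c), $|\Hom(G,X)|=|\Hom(G,tX)|\le|G|$ for $G\in\cat T$. Dually, $|\Hom(X,G)|\le|G|$ for $G\in\cat F$. So Lemma~\ref{lem:rational} applies to $f$ and gives (c)$\Rightarrow$(d).

Finally, the restriction of $f$ to $\cat T$ is $f_{\cat T}$. If $f\in H$, then $f_{\cat T}$ has finite support, and Lemmas~\ref{lem:tilt} and~\ref{lem:ff} give (a).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{}
Let $E$ and $M$ be the two simple regular modules in a tube of rank two over a tame hereditary algebra over a finite field, and let $q=|\End E|$. Then $\nu(M)=0$ and $r(M)=s(M)=1$, so $M$ lies in neither of the categories \eqref{eq:perp}. Put $x=[E]$ and $y=[M]$. The recursion in the proof of Theorem~\ref{th:rigid}, with $j=0,-1,1$ in turn, gives
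$$
\exp_q(x)\,y\,\exp_q(x)^{-1}=y+xy-yx+\frac1{q+1}\,(1+(q-1)x)^{-1}\big(x^2y-(q+1)xyx+qyx^2\big).
$$

\subsection{}
Let $\cat C=\cat A=\Mod\Lambda$ for a finite ring $\Lambda$. The reduced morphisms are the monomorphisms, so
$$
\Phi^\psi_N=\sum_{U\subset N}\psi(U)\,u_U
$$
is a non-commutative $F$-polynomial of $N$. The elements $z_M=\sum_{U\subset M}u_{M/U}$ form a basis of $H$, by triangularity, and $\Exp_{\cat A}z_M=\sum_{[X]}|\Hom(M,X)|\,[X]$. Let $I_0$, $I_1$ be as in (F1), and let $\chi=h_{I_0}/h_{I_1}$. Then (F1) and Lemma~\ref{lem:red}(b) give $e_1z_M=\Phi^\chi_{\tau M}e_\chi$ and $\Phi^\chi_{I_1}e_\chi=\Phi^1_{I_0}e_1$. Hence
$$
\Exp_{\cat A}\,z_M\,\Exp_{\cat A}^{-1}=\Phi^\chi_{\tau M}\,(\Phi^\chi_{I_1})^{-1}\,\Phi^1_{I_0}.
$$
So $\Exp_{\cat A}$ acts on $Q_{\cat A}$ through the Auslander--Reiten translation. This formula, valid over every finite ring, is a Hall algebra counterpart of Fei's identity for the commutative $F$-polynomials of Jacobian algebras \cite[\S2]{Fei}.

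If $\Lambda$ is local and is not a field, the only brick is the simple module, and it has self-extensions. In this case there are no exceptional bricks, but Theorem~\ref{th:main} still applies.

\subsection{}
Let $\Lambda$ be a connected hereditary algebra of infinite representation type over a finite field. The preinjective modules form a torsion class $\cat A_+$. It is not bounded, since a preinjective module has non-zero morphisms to only finitely many indecomposables. By Theorem~\ref{th:converse}, $\Exp_{\cat A_+}$ normalizes no Ore localization of $H$ inside $\widehat H$. On the other hand, by \cite[Theorem 1.15]{BG} it is an infinite ordered product of exponentials of exceptional bricks, and each of these normalizes $Q_{\cat A}$. In particular, Corollary~\ref{cor:group} does not extend to the whole group $G_{\cat A}$.

\end{document}
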